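\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Braided Zamolodchikov maps and their quantum reductions]
{Non-commutative bi-rational maps satisfying the braided Zamolodchikov equation, and their quantum reductions of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{tetrahedron equation; Desargues lattices; non-commutative rational functions; surface braid groups; quantum maps; Poisson maps}

\begin{abstract}
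We lift two quantum solutions of the tetrahedron equation to birational maps in six totally non-commuting variables. They are the two-parameter Hirota map of Doliwa and Kashaev, and the three-parameter map of Sergeev which underlies the Zamolodchikov--Bazhanov--Baxter model. The lifts contain no undetermined gauge function, and they solve the Desargues and the four-term linear problems twisted by group commutators of the fields. Over any associative algebra they satisfy the Zamolodchikov equation in which distant sites are interchanged by the Artin braiding. They also preserve the exchange relations of a surface braid group for every Hecke $R$-matrix. This gives quantum and Poisson maps with $N\times N$ matrix fields for all $N$. For $N=1$ the exchange relations are the Weyl relations, the braiding is the transposition, and the known solutions of the ordinary equation are recovered.
\end{abstract}
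\maketitle

\section{Introduction}

For a set $\cX$, the functional Zamolodchikov (tetrahedron) equation \cite{Zam} for a map $R\colon\cX^3\to\cX^3$ is the identity
\begin{equation}\label{eq:Z}
R_{356}\circ R_{246}\circ R_{145}\circ R_{123}=R_{123}\circ R_{145}\circ R_{246}\circ R_{356}
\end{equation}
in $\cX^6$. The subscripts name the factors, called \emph{sites}, on which the map acts.

Doliwa and Kashaev \cite{DK} derived from Desargues lattices two solutions of \eqref{eq:Z} with one non-commuting field per site. In homogeneous coordinates there are two fields $(x_i,y_i)$ per site, and their Hirota map then contains an undetermined gauge function. They fixed this function, up to two central parameters $\alpha,\beta$, under the ultra-local Weyl relations
\begin{equation}\label{eq:Weyl}
x_iy_i=q\,y_ix_i,\qquad\text{fields at different sites commute},
\end{equation}
and obtained a quantum map and its Poisson limit. Thus their quantum and Poisson solutions have scalar fields only.

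The same gauge ambiguity appears in Sergeev's four-term linear problem \cite{S99}. It was removed there by imposing \eqref{eq:Weyl}, and the resulting three-parameter quantum map gives the Zamolodchikov--Bazhanov--Baxter model at roots of unity. Solutions of this type were later derived from quantum cluster algebras and generalized \cite{SY,IKT,IKSTY}, again in terms of Weyl algebras. Further tetrahedron maps over division rings were found in \cite{KR,KRK,EKT}.

The closest result to ours is in the appendix of \cite{S23}. For $\alpha=\beta=1$, and in other variables, Sergeev gave there an ordering of factors for which the quantum Hirota map satisfies \eqref{eq:Z} in free variables. That ordering differs from the one required by the linear problem of the Desargues lattice, and no Poisson or quantum structure for matrix fields is given. We know of no earlier gauge-fixed non-commutative version of the three-parameter map of \cite{S99}.

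In this paper we obtain maps which are totally non-commutative, keep their lattice linear problems, and can be quantized with matrix fields. We do not require the group commutator of $x_i$ and $y_i$ to be constant. Instead we insert it into the linear problem. The results are as follows.
\begin{enumerate}
\item The quantum Hirota map has a birational lift to free variables which satisfies the braided Zamolodchikov equation \eqref{eq:bZ}, for all non-zero values of the parameters allowed in \cite{DK} (Theorem~\ref{th:F}).
\item The three-parameter map of \cite{S99} has such a lift as well (Theorem~\ref{th:S}).
\item Both lifts preserve the exchange relations defined by any Hecke $R$-matrix (Theorem~\ref{th:Hecke}). Hence they are quantum and Poisson maps for $N\times N$ matrix fields, for every $N$ (Corollary~\ref{cor:N}). The case $N=1$ gives the quantum solutions of \eqref{eq:Z} found in \cite{DK} and \cite{S99} (Corollary~\ref{cor:Weyl}).
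\end{enumerate}
The braided equation coincides with \eqref{eq:Z} when the commutators are central. For general non-commuting fields we prove the braided equation only.

The basic non-monomial transformation which we use, $(x,y)\mapsto(x,yf(x))$, is a form of Kontsevich's commutator-preserving map \cite{Kon} and of the non-commutative cluster mutation of Goncharov and Kontsevich \cite{GK}. Skein-theoretic quantizations of mutations were studied in \cite{SS,Hu}.

Section~\ref{sec:braided} introduces the braided equation and the twisted linear problems, and reduces the equation to a local Yang--Baxter equation. In Section~\ref{sec:NV} we adapt the normalization and Veblen maps to this setting. Sections~\ref{sec:F} and~\ref{sec:S} treat the Hirota map and the Sergeev map. Section~\ref{sec:q} is devoted to the quantum and Poisson reductions.

We fix a field $K$ and a constant $q\in K^\times$. All parameters lie in $K^\times$. The fields are invertible elements of an associative unital $K$-algebra $\mathbb A$, so that $\cX=\mathbb A^\times\times\mathbb A^\times$. Identities between rational maps are asserted wherever both sides are defined. All our maps and their compositions are birational for commuting variables. Therefore they are defined also for generic matrices and in the free skew field \cite{Cohn}.

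\section{The braided Zamolodchikov equation and twisted linear problems}\label{sec:braided}

\subsection{Commutators and the braiding}
For $z=(x,y)\in\cX$ put
\begin{equation}\label{eq:mu}
\mu=\mu(z)=q^{-1}yx^{-1}y^{-1}x .
\end{equation}
The relation $xy=qyx$ means $\mu=1$. We shall often use the equivalent forms
\begin{equation}\label{eq:id}
yx^{-1}=q\mu x^{-1}y,\qquad x\mu^{-1}=q\,yxy^{-1},\qquad y^{-1}x=q\,xy^{-1}\mu .
\end{equation}
We write $\mu_i=\mu(z_i)$, $\tilde\mu_i=\mu(\tilde z_i)$, and so on. A pair is multiplied by an element of $\mathbb A$ componentwise. The \emph{Artin braiding} is the bijection
\begin{equation*}
\sigma(z_1,z_2)=(\mu_1z_2\mu_1^{-1},\,z_1).
\end{equation*}
It preserves $\mu_1\mu_2$, and it is the transposition when $\mu_1$ is central.

From now on the values of a three-site map are listed in reversed order,
\[
R(z_1,z_2,z_3)=(\tilde z_3,\tilde z_2,\tilde z_1).
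\]
A single subscript $i$ on a map means that it acts on consecutive positions starting from the $i$-th. The \emph{braided Zamolodchikov equation} in $\cX^6$ is
\begin{equation}\label{eq:bZ}
\sigma_3^{-1}\circ R_1\circ R_3\circ\sigma_2\sigma_5^{-1}\circ R_3\circ R_1
=R_4\circ R_2\circ\sigma_1\sigma_4^{-1}\circ R_2\circ R_4\circ\sigma_3 .
\end{equation}
Forms of the tetrahedron equation with explicit interchange maps are familiar in category theory, see for example \cite{DR}.

The following table shows the order of the sites after each step. It also assigns a \emph{level} to each position.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{left side}&\text{sites}&\text{levels}\\ \hline
 &123456&121321\\
R_1&321456&212321\\
R_3&325416&213231\\
\sigma_2\sigma_5^{-1}&352461&231213\\
R_3&356421&232123\\
R_1&653421&323123\\
\sigma_3^{-1}&654321&321323
\end{array}
\qquad
\begin{array}{c|c|c}
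\text{right side}&\text{sites}&\text{levels}\\ \hline
 &123456&121321\\
\sigma_3&124356&123121\\
R_4&124653&123212\\
R_2&164253&132312\\
\sigma_1\sigma_4^{-1}&614523&312132\\
R_2&654123&321232\\
R_4&654321&321323
\end{array}
\end{equation}
Each $R$ turns the levels $(k,k+1,k)$ into $(k+1,k,k+1)$. The braiding $\sigma$ turns $(1,3)$ into $(3,1)$, and $\sigma^{-1}$ does the opposite. The columns of sites show that \eqref{eq:bZ} becomes \eqref{eq:Z} when $\sigma$ is replaced by the transposition.

\subsection{The local Yang--Baxter equation}
We use $5\times5$ matrices with indices $0,\dots,4$ and matrix units $e_{ij}$. For $k=1,2,3$ let
\[
\Delta_k(z)=\operatorname{diag}(1,\dots,1,y,\mu,\dots,\mu),
\]
with $y$ at the index $k$, and let $E_k(t)=1+te_{k+1,k}$. Given parameters $\xi$ and $\kappa$ attached to the site, define
\begin{equation*}
D_k(z)=\Delta_k(z)+xe_{k-1,k},\qquad
D^*_k(z)=\Delta_k(z)+\xi xe_{k,k+1},
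\end{equation*}
\begin{equation*}
L_k(z)=E_k(t)D_k(z)=D_k(z)+c\,e_{k+1,k},
\end{equation*}
where
\begin{equation}\label{eq:tc}
t=\kappa\mu x^{-1}=q^{-1}\kappa\,yx^{-1}y^{-1},\qquad c=ty=q^{-1}\kappa\,yx^{-1}.
\end{equation}

\begin{Rem}
Multiplication of a row $(\psi_0,\dots,\psi_4)$ of homogeneous coordinates by $D_k(z)$ replaces $\psi_k$ by $\psi_{k-1}x+\psi_ky$. This is the collinearity condition of a Desargues lattice. The factor $\mu$ rescales the vectors $\psi_j$ with $j>k$ and does not move the corresponding points. In the same way $L_k(z)$ describes four coplanar points. The matrix $D^*$ is our version of the second linear problem used in \cite{S23} to fix the gauge in the ultra-local case.
\end{Rem}

Let $M$ stand for any of $D$, $D^*$, $L$. Multiplying out the matrices gives
\begin{equation}\label{eq:comm}
M_1(z_1)M_3(z_2)=M_3(\mu_1z_2\mu_1^{-1})M_1(z_1),
\end{equation}
where each parameter stays with its site. This relation is the origin of the braiding.

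\begin{Lem}\label{lem:unique}
Let the parameters be given, and consider the product
\[
M_3(z_6)M_2(z_5)M_1(z_4)\,M_3(z_3)M_2(z_2)\,M_3(z_1).
\]
Then $z_1,\dots,z_6$ are determined by this product for $M=L$. They are also determined by the two products for $M=D$ and $M=D^*$ taken together.
\end{Lem}
\begin{proof}
We remove the factors one by one from the left. At each stage the product has the form $P=M_k(z)M_{k-1}\cdots M_mP'$, where $k\ge m$ and all factors of $P'$ have levels greater than $m$. It suffices to recover $xy^{-1}$ and $yxy^{-1}$, because $y=(yxy^{-1})(xy^{-1})^{-1}$.

Let $M=D$ or $M=L$. Row $m-1$ of $P'$ is a unit row. Suppose that the last non-zero entry of a row vector is $p$, at the index $l-1$. Multiplication by $M_l(x,y)^{-1}$ keeps this entry and appends $-pxy^{-1}$ at the index $l$. Applying this for $l=m,\dots,k$ we get
\[
(P^{-1})_{m-1,k}=-(P^{-1})_{m-1,k-1}\;xy^{-1},
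\]
and both entries are invertible. This gives $xy^{-1}$.

Let $M=L$. Column $m$ of $P'$ is a unit column. If a column vector ends with $p$ at the index $l$, then its image under $L_l(x,y)$ ends with $yp$ and $typ$ at the indices $l$ and $l+1$. Hence $P_{k+1,m}=tP_{k,m}$ with $P_{k,m}$ invertible. By \eqref{eq:tc} this gives $yxy^{-1}$.

Let $M=D^*$. Row $m$ of $P'$ is a unit row. If a row vector ends with $p$ at the index $l$, then its product with $D_l^*(x,y)^{-1}$ ends with $py^{-1}$ and $-\xi py^{-1}x\mu^{-1}$ at the indices $l$ and $l+1$. Hence
\[
(P^{-1})_{m,k+1}=-\xi\,(P^{-1})_{m,k}\;x\mu^{-1},
\]
and both entries are invertible. By \eqref{eq:id} this again gives $yxy^{-1}$.
\end{proof}

\begin{Prop}\label{prop:crit}
Assign parameters to the sites in every row of \eqref{eq:table}. Assume that they stay with their sites under $\sigma^{\pm1}$, and that they agree on the two sides in the first row and in the last row. Suppose that all eight three-site maps in \eqref{eq:bZ} satisfy the local Yang--Baxter equation
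\begin{equation}\label{eq:lYB}
M_1(z_1)M_2(z_2)M_1(z_3)=M_2(\tilde z_3)M_1(\tilde z_2)M_2(\tilde z_1)
\end{equation}
for $M=L$, or that all of them satisfy it for both $M=D$ and $M=D^*$. Then \eqref{eq:bZ} holds.
\end{Prop}
\begin{proof}
Only the indices $0,\dots,3$ matter in \eqref{eq:lYB}, since the entry $(4,4)$ repeats the entry $(3,3)$. Shifting these indices by one gives the same equation for the levels $(2,3,2)$. By this and \eqref{eq:comm}, no step in \eqref{eq:table} changes the ordered product of the six matrices. The two sides of \eqref{eq:bZ} thus give factorizations of the same matrices with the levels $321323$. They coincide by Lemma~\ref{lem:unique}.
\end{proof}

\section{The normalization and Veblen maps preserving the product of commutators}\label{sec:NV}

We call a rational map of $\cX^n$ \emph{admissible} if it is a composition of maps of the following three kinds:
\begin{itemize}
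\item[(i)] multiplication of the fields by non-zero constants;
\item[(ii)] substitution by an automorphism of the free group on $x_1,y_1,\dots,x_n,y_n$ which fixes the word $(y_1x_1^{-1}y_1^{-1}x_1)\cdots(y_nx_n^{-1}y_n^{-1}x_n)$;
\item[(iii)] the twist $\tau^f(x,y)=(x,yf(x))$ at one site, where $f\neq0$ is a rational function of one variable over $K$.
\end{itemize}
The twist is defined when the numerator and the denominator of $f$ take invertible values at $x$. Admissible maps are birational, have admissible inverses, and preserve the product $\mu_1\cdots\mu_n$. The braiding $\sigma$ is of kind (ii).

Define three maps of $\cX^2$ by
\begin{align*}
\cN(z_1,z_2)&=\big((s,\,y_1y_2),\;s^{-1}(x_1\mu_2,\,y_1x_2)\big), & s&=x_2+x_1y_2,\\
\cV^f(z_1,z_2)&=\big((y_1x_2,\,\mu_1y_2)G^{-1},\;(x_1x_2,\,G)\big), & G&=y_1f(y_1^{-1}x_1y_2),\\
\cW^g(z_1,z_2)&=\big((hx_1h^{-1},\,y_1h^{-1}),\;(x_2,\,hy_2)\big), & h&=g(x_1\mu_2x_2^{-1}).
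\end{align*}
Under the relations \eqref{eq:Weyl} the first two are the quantum normalization and Veblen maps of \cite{DS,DK}, with their values listed in reversed order. The third will be needed for the four-term problem.

\begin{Prop}\label{prop:adm}
The maps $\cN$, $\cV^f$ and $\cW^g$ are admissible for all non-zero rational functions $f$ and $g$.
\end{Prop}
\begin{proof}
Let $\cN^0$ be the map $\cN$ with $s$ replaced by $x_2$, and put
\[
\rho(x,y)=(y^{-1}x,\,x),\qquad \nu(x,y)=(x^{-1}y^{-1}x,\,x).
\]
Up to constant factors, $\rho$, $\nu$, $\cN^0$ and $\cV^1$ are substitutions of words, and each can be inverted by solving for the variables one at a time. The maps $\rho$ and $\nu$ preserve $\mu$. The commutators \eqref{eq:mu} of the two values of $\cN^0$ are
\[
y_1\mu_2x_2^{-1}y_1^{-1}x_2\qquad\text{and}\qquad
q^{-1}x_2^{-1}y_1x_2\mu_2^{-1}x_1^{-1}y_1^{-1}x_1\mu_2,
\]
and their product is $\mu_1\mu_2$. For the Veblen map write $G=y_1\gamma$ and $\omega=y_1^{-1}x_1y_2$. By \eqref{eq:id}, the product of the commutators of its two values is
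\begin{equation}\label{eq:Vmu}
q^{-1}\mu_1\,y_2x_2^{-1}\,(\gamma\omega^{-1}\gamma^{-1}\omega)\,y_2^{-1}x_2 ,
\end{equation}
which equals $\mu_1\mu_2$ for $\gamma=1$. So these four maps are compositions of maps of kinds (i) and (ii). It remains to verify the factorizations
\begin{align}
\cW^g&=(\cN^0)^{-1}\circ\tau_2^{1/g}\circ\cN^0,\label{eq:f1}\\
\cV^f&=\rho_1^{-1}\circ\cW^g\circ\rho_1\circ\cV^1, && g(\zeta)=f(1/\zeta),\label{eq:f2}\\
\cN&=(\nu_1\rho_2)^{-1}\circ\cW^g\circ\nu_1\rho_2\circ\cN^0, && g(\zeta)=\zeta/(1+\zeta).\label{eq:f3}
\end{align}

The map $\cW^g$ conjugates both $x_1$ and $\mu_2x_2^{-1}=q^{-1}y_2x_2^{-1}y_2^{-1}$ by $h$, which commutes with their product. Hence it preserves $x_1\mu_2$. It also preserves $x_2$ and $y_1y_2$, and it multiplies $x_2^{-1}y_1x_2$ on the right by $g(x_2^{-1}x_1\mu_2)^{-1}$. This proves \eqref{eq:f1}.

The map $\rho_1^{-1}\circ\cW^g\circ\rho_1$ multiplies the first pair by $h^{-1}$ on the right, and the field $y$ of the second pair by $h$ on the left. At the point $\rho_1\cV^1(z_1,z_2)$ the argument of $g$ is
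\[
y_1y_2^{-1}\mu_1^{-1}y_1x_2y_1^{-1}\cdot q^{-1}y_1x_2^{-1}x_1^{-1}y_1^{-1}=y_1y_2^{-1}x_1^{-1}=y_1\omega^{-1}y_1^{-1}.
\]
Thus $h=Gy_1^{-1}$, which proves \eqref{eq:f2}.

The map $(\nu_1\rho_2)^{-1}\circ\cW^g\circ\nu_1\rho_2$ multiplies the field $x$ of the first pair by $h^{-1}$ on the right, and the second pair by $h$ on the left. At the point $\nu_1\rho_2\cN^0(z_1,z_2)$ the argument of $g$ is
\[
x_2^{-1}y_2^{-1}y_1^{-1}x_2\cdot q^{-1}x_2^{-1}y_1x_2\mu_2^{-1}x_1^{-1}x_2=y_2^{-1}x_1^{-1}x_2 .
\]
Thus $h=s^{-1}x_2$, which proves \eqref{eq:f3}.
\end{proof}

\begin{Rem}
By \eqref{eq:Vmu}, the Veblen map with an arbitrary gauge $G$ preserves $\mu_1\mu_2$ exactly when $y_1^{-1}G$ commutes with $\omega$. In \cite{DK} the corresponding restriction of the gauge to a function of one variable came from ultra-locality.
\end{Rem}

\section{The homogeneous Hirota map in totally non-commuting variables}\label{sec:F}

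\subsection{The map and its two linear problems}
In analogy with the factorization used in \cite{KS,DK}, define the admissible map
\begin{equation*}
\cF^f=\sigma_1\circ\cV_2^f\circ\cN_1\circ\sigma_2^{-1}.
\end{equation*}
The first two steps send $(z_1,z_2,z_3)$ to $(\tilde z_2,\hat z,\mu_3^{-1}z_2\mu_3)$, where $\hat z=\tilde x_2^{-1}(x_1\mu_3,y_1x_3)$ and $\tilde\mu_2\hat\mu=\mu_1\mu_3$. By \eqref{eq:id},
\[
\tilde\mu_2\hat y\hat x^{-1}=q\mu_1\mu_3\hat x^{-1}\hat y=y_1x_1^{-1}x_3 .
\]
The remaining two steps then give
\begin{equation}\label{eq:F}
\begin{aligned}
\tilde x_1&=\tilde x_2^{-1}x_1x_2\mu_3, & \tilde y_1&=\tilde x_2^{-1}y_1x_3\,f(\omega),\\
\tilde x_2&=x_3+x_1y_3, & \tilde y_2&=y_1y_3,\\
\tilde x_3&=y_1x_1^{-1}x_3\,\tilde x_1\tilde y_1^{-1}\tilde\mu_2^{-1},\qquad & \tilde y_3&=\mu_1y_2\mu_3\,\tilde y_1^{-1}\tilde\mu_2^{-1},
\end{aligned}
\end{equation}
where from now on
\begin{equation*}
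\omega=x_3^{-1}y_1^{-1}x_1y_2\mu_3 .
\end{equation*}
Since the map is admissible,
\begin{equation}\label{eq:mumumu}
\tilde\mu_3\tilde\mu_2\tilde\mu_1=\mu_1\mu_2\mu_3 .
\end{equation}

\begin{Prop}\label{prop:D}
For every $f$ the map $\cF^f$ satisfies \eqref{eq:lYB} with $M=D$.
\end{Prop}
\begin{proof}
The equation consists of \eqref{eq:mumumu} and of
\[
\begin{pmatrix}1&x_3+x_1y_3&x_1x_2\mu_3\\0&y_1y_3&y_1x_2\mu_3\\0&0&\mu_1y_2\mu_3\end{pmatrix}
=
\begin{pmatrix}1&\tilde x_2&\tilde x_2\tilde x_1\\0&\tilde y_2&\tilde y_2\tilde x_1+\tilde x_3\tilde\mu_2\tilde y_1\\0&0&\tilde y_3\tilde\mu_2\tilde y_1\end{pmatrix}.
\]
For the entry $(1,2)$ we have
\[
\tilde y_2\tilde x_1+\tilde x_3\tilde\mu_2\tilde y_1=y_1x_1^{-1}(x_1y_3+x_3)\tilde x_1=y_1x_2\mu_3 .
\]
The other entries are read off from \eqref{eq:F}.
\end{proof}

For $f(\zeta)=\alpha+\beta\zeta$ we denote the map by $\cF^{(\alpha,\beta)}$ and call it the \emph{braided Hirota map}. In this case
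\begin{equation}\label{eq:y1}
\tilde x_2\tilde y_1=\alpha y_1x_3+\beta x_1y_2\mu_3 .
\end{equation}

\begin{Prop}\label{prop:Dstar}
The map $\cF^{(\alpha,\beta)}$ satisfies \eqref{eq:lYB} with $M=D^*$, provided that
\begin{equation}\label{eq:xi}
\beta/\alpha=\xi_1/\xi_3,\qquad
(\tilde\xi_1,\tilde\xi_2,\tilde\xi_3)=(\beta\xi_2,\;\xi_3/\alpha,\;\alpha\xi_2).
\end{equation}
\end{Prop}
\begin{proof}
The diagonal entries are the same as for $M=D$. The entries $(1,2)$, $(1,3)$ and $(2,3)$ read
\begin{align*}
\xi_3y_1x_3+\xi_1x_1y_2\mu_3&=\tilde\xi_2\tilde x_2\tilde y_1,\\
\xi_1\xi_2x_1x_2\mu_3&=\tilde\xi_1\tilde\xi_2\tilde x_2\tilde x_1,\\
\xi_2\mu_1x_2\mu_3&=\tilde\xi_3\tilde x_3\tilde\mu_2\tilde\mu_1+\tilde\xi_1\tilde y_3\tilde\mu_2\tilde x_1 .
\end{align*}
The first two follow from \eqref{eq:F}, \eqref{eq:y1} and \eqref{eq:xi}. By \eqref{eq:id},
\[
\tilde x_3\tilde\mu_2\tilde\mu_1=y_1x_1^{-1}x_3\,\tilde x_1\tilde y_1^{-1}\tilde\mu_1=\mu_1x_1^{-1}y_1x_3\,\tilde y_1^{-1}\tilde x_1 .
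\]
Hence the right side of the third equation is
\[
\xi_2\mu_1x_1^{-1}(\alpha y_1x_3+\beta x_1y_2\mu_3)\tilde y_1^{-1}\tilde x_1
=\xi_2\mu_1x_1^{-1}\tilde x_2\tilde x_1=\xi_2\mu_1x_2\mu_3 .\qedhere
\]
\end{proof}

\subsection{The Zamolodchikov property}
On the left side of \eqref{eq:bZ}, give the parameters $(\alpha_1,\beta_1),\dots,(\alpha_4,\beta_4)$ to the maps acting on the sites $123$, $145$, $246$, $356$, respectively. On the right side use primed parameters for the same triples.

\begin{Th}\label{th:F}
Over any associative algebra the braided Hirota maps satisfy \eqref{eq:bZ}, provided that
\begin{equation}\label{eq:cond}
\begin{gathered}
\alpha_3'=\alpha_2\alpha_4,\qquad \alpha_3=\alpha_2'\alpha_4',\qquad \beta_2'=\beta_1\beta_3,\qquad \beta_2=\beta_1'\beta_3',\\
\alpha_4'\beta_1=\alpha_4\beta_1',\quad \alpha_1'\alpha_2'=\alpha_1\alpha_2,\quad \alpha_2'\beta_4'=\alpha_1\beta_3,\quad \beta_3'\beta_4'=\beta_3\beta_4 .
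\end{gathered}
\end{equation}
In particular, the single map $\cF^{(1,1)}$ is a solution.
\end{Th}
\begin{proof}
Start with
\[
\xi_4=\xi_5=\xi_6=1,\qquad \xi_3=\beta_4'/\alpha_4',\qquad \xi_2=\alpha_4'\beta_3'/\alpha_3',\qquad \xi_1=\xi_3\beta_1/\alpha_1,
\]
and let these parameters evolve by the second rule in \eqref{eq:xi}. The first rule in \eqref{eq:xi} requires, at the successive steps on the left side,
\[
\frac{\beta_1}{\alpha_1}=\frac{\xi_1}{\xi_3},\qquad
\frac{\beta_2}{\alpha_2}=\beta_1\xi_2,\qquad
\frac{\beta_3}{\alpha_3}=\frac{\xi_3}{\alpha_1},\qquad
\frac{\beta_4}{\alpha_4}=\frac{\alpha_1\alpha_2\xi_2}{\alpha_3},
\]
and on the right side
\[
\frac{\beta_4'}{\alpha_4'}=\xi_3,\qquad
\frac{\beta_3'}{\alpha_3'}=\frac{\xi_2}{\alpha_4'},\qquad
\frac{\beta_2'}{\alpha_2'}=\alpha_4'\xi_1,\qquad
\frac{\beta_1'}{\alpha_1'}=\frac{\alpha_4'\beta_2'}{\alpha_3'\beta_4'} .
\]
The final parameters of the sites $1,\dots,6$ on the two sides are
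\[
\Big(\beta_2,\frac{\beta_3}{\alpha_2},\alpha_2\beta_4,\frac1{\alpha_3},\frac{\alpha_3}{\alpha_2\alpha_4},\alpha_2\alpha_4\Big),\qquad
\Big(\beta_1'\beta_3',\frac{\beta_4'}{\alpha_1'},\alpha_1'\beta_3',\frac1{\alpha_2'\alpha_4'},\frac{\alpha_2'\alpha_4'}{\alpha_3'},\alpha_3'\Big).
\]
Substituting \eqref{eq:cond} shows that the eight requirements hold and that these two rows are equal. Now apply Propositions~\ref{prop:D}, \ref{prop:Dstar} and~\ref{prop:crit}.
\end{proof}

\begin{Rem}
Conditions \eqref{eq:cond} are those of \cite[Proposition~5.6]{DK}. Our labels $1,2,3,4$ are called there $S,T,U,V$, and the primed labels are called $D,C,B,A$.
\end{Rem}

\section{The four-term linear problem and the non-commutative Sergeev map}\label{sec:S}

\subsection{The map and its local Yang--Baxter equation}
In this section the site $i$ carries a parameter $\kappa_i$, which the maps do not change. The elements $t_i,c_i,\tilde t_i,\tilde c_i$ are defined by \eqref{eq:tc} with this parameter. Write $\cW^{(\kappa)}$ for $\cW^g$ with $g(\zeta)=1+\kappa\zeta$. The \emph{braided Sergeev map} is the admissible map
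\begin{equation}\label{eq:S}
\cS^{(\kappa_1,\kappa_2,\kappa_3)}=\big(\cW_1^{(\kappa_2)}\big)^{-1}\circ\cF^f\circ\cW_2^{(\kappa_3)},\qquad
f(\zeta)=\frac{\kappa_2\zeta}{\kappa_1+\kappa_3\zeta}.
\end{equation}
It contains four twists, just as the operator solution of \cite{S99} contains four quantum dilogarithms.

\begin{Lem}\label{lem:W}
If $(z_1',z_2')=\cW^{(\kappa_2)}(z_1,z_2)$, then
\[
L_2(z_1)L_1(z_2)=E_2(t_1')\,E_1(y_1't_2')\,D_2(z_1')D_1(z_2').
\]
\end{Lem}
\begin{proof}
Here $h=1+x_1t_2$, and
\[
t_1'=t_1,\qquad y_1't_2'=y_1t_2h^{-1},\qquad x_1'\mu_2'=x_1\mu_2,\qquad \mu_1'\mu_2'=\mu_1\mu_2 .
\]
After cancelling $E_2(t_1)$, both sides have the row $(1,x_2,0,0,0)$ at the top and $\mu_1\mu_2$ as the last two diagonal entries. Their only other non-zero entries lie in rows and columns $1,2$, where both sides equal
\[
\begin{pmatrix}hy_2&x_1\mu_2\\ y_1t_2y_2&y_1\mu_2\end{pmatrix}.
\]
For the last entry on the right side we used
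\[
y_1't_2'x_1'\mu_2'+y_1'\mu_2'=\kappa_2^{-1}y_1t_2h^{-1}(x_1t_2+1)x_2=y_1\mu_2 .\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:L}
The map \eqref{eq:S} satisfies \eqref{eq:lYB} with $M=L$.
\end{Prop}
\begin{proof}
Apply Lemma~\ref{lem:W} to the last two factors on the left of \eqref{eq:lYB} and to the first two factors on the right. By \eqref{eq:S}, the new variables on the two sides are related by $\cF^f$. We drop their primes, so that \eqref{eq:F} holds in the rest of this proof. Moving all matrices $E_k$ to the left turns the two sides into
\begin{gather*}
E_1(t_1)\,E_2(\mu_1t_2\mu_1^{-1})\,E_1(\mu_1y_2t_3y_1^{-1})\cdot D_1(z_1)D_2(z_2)D_1(z_3),\\
E_2(\tilde t_3)\,E_1(\tilde y_3\tilde t_2)\,E_2\big(\tilde\mu_3\tilde\mu_2\tilde t_1(\tilde y_3\tilde\mu_2)^{-1}\big)\cdot D_2(\tilde z_3)D_1(\tilde z_2)D_2(\tilde z_1).
\end{gather*}
The upper triangular factors agree by Proposition~\ref{prop:D}. The lower triangular factors agree if
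\begin{align}
\tilde y_3\tilde t_2&=t_1+\mu_1y_2t_3y_1^{-1},\label{eq:a}\\
\tilde t_3\tilde y_3\tilde t_2&=\mu_1t_2y_2t_3y_1^{-1},\label{eq:b}\\
\tilde t_3+\tilde\mu_3\tilde\mu_2\tilde t_1(\tilde y_3\tilde\mu_2)^{-1}&=\mu_1t_2\mu_1^{-1}.\label{eq:c}
\end{align}
We shall use
\[
\kappa_2f(\omega)^{-1}=\kappa_1\omega^{-1}+\kappa_3,\qquad y_2\mu_3\omega^{-1}=x_1^{-1}y_1x_3 .
\]
Equation \eqref{eq:a} follows from
\[
\tilde y_3\tilde t_2=\kappa_2\mu_1y_2\mu_3(\tilde x_2\tilde y_1)^{-1}
=\mu_1y_2\mu_3(\kappa_1\omega^{-1}+\kappa_3)x_3^{-1}y_1^{-1}.
\]
Next, \eqref{eq:tc} and \eqref{eq:F} give
\[
\tilde t_3\tilde y_3=\frac{\kappa_3}{\kappa_2}\,\mu_1t_2y_2\,x_1^{-1}\tilde x_2x_3^{-1}x_1y_1^{-1},\qquad
\tilde t_2=q^{-1}\kappa_2\,y_1y_3\tilde x_2^{-1}y_3^{-1}y_1^{-1}.
\]
Since $\tilde x_2x_3^{-1}x_1y_3=x_1y_3x_3^{-1}\tilde x_2$, the product of these two expressions is the right side of \eqref{eq:b}.

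Finally, multiply \eqref{eq:c} on the right by $\tilde y_3\tilde\mu_2\tilde y_1=\mu_1y_2\mu_3$. The right side becomes $\mu_1t_2y_2\mu_3$. By \eqref{eq:b} and \eqref{eq:mumumu}, the two terms on the left become
\begin{align*}
\kappa_2^{-1}\tilde t_3\tilde y_3\tilde t_2\,\tilde x_2\tilde y_1&=\frac{\kappa_3}{\kappa_2}\,\mu_1t_2y_2\mu_3\,f(\omega),\\
\kappa_1\mu_1\mu_2\mu_3\,\tilde x_1^{-1}\tilde y_1&=\frac{\kappa_1}{\kappa_2}\,\mu_1t_2y_2\mu_3\,\omega^{-1}f(\omega).
\end{align*}
Their sum is $\mu_1t_2y_2\mu_3$, as required.
\end{proof}

\begin{Cor}\label{cor:S}
Put
\[
d=y_3+x_2c_3,\qquad
\Lambda=\frac q{\kappa_2}\,x_1+\frac{\kappa_3}{\kappa_2}\,c_3^{-1}+\frac{\kappa_3}q\,(\mu_1c_2c_3)^{-1}c_1 .
\]
The map \eqref{eq:S} is given by the following formulas, which together with \eqref{eq:tc} determine the new fields successively:
\begin{equation}\label{eq:Sexp}
\begin{aligned}
\tilde x_2&=x_3+x_1d, &\qquad \tilde x_2\tilde x_1&=x_1x_2\mu_3,\\
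\tilde c_2&=y_1\Lambda^{-1}, & \tilde c_3\tilde c_2&=\mu_1c_2c_3,\\
\tilde y_3\tilde c_2&=c_1d+\mu_1y_2c_3, & \tilde x_3\tilde\mu_2\tilde c_1&=c_1x_3 .
\end{aligned}
\end{equation}
\end{Cor}
\begin{proof}
Four of the formulas are the entries $(0,1)$, $(0,2)$, $(3,1)$ and $(2,1)$ of \eqref{eq:lYB}. The entry $(1,1)$ is $\tilde y_2+\tilde x_3\tilde c_2=y_1d$. By \eqref{eq:tc} its left side equals
\[
\tilde c_2\Big[\frac q{\kappa_2}(x_3+x_1d)+\frac{\kappa_3}q(\mu_1c_2c_3)^{-1}(c_1d+\mu_1y_2c_3)\Big]=\tilde c_2\Lambda d .
\]
The element $d=(1+x_2t_3)y_3$ is invertible wherever the map is defined, so $\tilde c_2\Lambda=y_1$. The entry $(1,2)$ is $y_1d\,\tilde x_1+\tilde x_3\tilde\mu_2\tilde y_1=y_1x_2\mu_3$. It gives $\tilde x_3\tilde\mu_2\tilde y_1\tilde x_1^{-1}=y_1x_1^{-1}x_3$, which is the last formula.
\end{proof}

\subsection{The Zamolodchikov property}

\begin{Th}\label{th:S}
Let $\kappa_1,\dots,\kappa_6\in K^\times$ be arbitrary, and let $\cS^{(\kappa_i,\kappa_j,\kappa_k)}$ act on the sites $i<j<k$. Over any associative algebra these birational maps satisfy \eqref{eq:bZ}.
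\end{Th}
\begin{proof}
Every site keeps its parameter in all rows of \eqref{eq:table}. Hence Propositions~\ref{prop:L} and~\ref{prop:crit} apply.
\end{proof}

\begin{Rem}
If all $\kappa_i$ tend to zero with fixed ratios, then \eqref{eq:S} tends to $\cF^f$ with $f(\zeta)=\kappa_2\zeta/(\kappa_1+\kappa_3\zeta)$. This function is not linear, so Theorem~\ref{th:F} is not obtained from Theorem~\ref{th:S} in that limit.
\end{Rem}

\section{Quantum and Poisson reductions of arbitrary rank}\label{sec:q}

\subsection{The Hecke reduction}
Let $\mathbb A$ be a subalgebra of an algebra $\mathbb B$. Let $T\in\mathbb B$ be invertible and satisfy the Hecke condition
\begin{equation*}
T^2=1+\lambda T,\qquad \lambda\text{ central in }\mathbb B .
\end{equation*}
For $(z_1,\dots,z_n)\in\cX^n$ consider the exchange relations
\begin{align}
Tg_iTg_i&=g_iTg_iT,\label{eq:E1}\\
Ty_iTx_i&=x_iTy_iT^{-1},\label{eq:E2}\\
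Tg_iT^{-1}g_j&=g_jTg_iT^{-1},\qquad i<j,\label{eq:E3}
\end{align}
where $g_i\in\{x_i,y_i\}$ and $g_j\in\{x_j,y_j\}$.

We need two known facts about a compact oriented surface $\Sigma$ of genus $n$ with one boundary component.
\begin{itemize}
\item[(A)] Relations \eqref{eq:E1}--\eqref{eq:E3} are a presentation of the two-strand braid group of $\Sigma$ \cite[Theorem~1.1 and Section~2.2]{Bel}. In the notation used there, $T=\sigma_1^{-1}$, $y_i=a_i$ and $x_i=b_i$. The braid $T$ exchanges the two base points in a disc. The braids $x_i,y_i$ move the first point along standard generators of $\pi_1(\Sigma)$, and the word in (ii) moves it around all the handles.
\item[(B)] Every automorphism of $\pi_1(\Sigma)$ which fixes the boundary loop is induced by a homeomorphism fixing the boundary pointwise. This is the Dehn--Nielsen--Zieschang theorem \cite{ZVC}.
\end{itemize}

\begin{Th}\label{th:Hecke}
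Admissible maps preserve the relations \eqref{eq:E1}--\eqref{eq:E3}. In particular this holds for $\sigma^{\pm1}$, $\cF^{(\alpha,\beta)}$ and $\cS^{(\kappa_1,\kappa_2,\kappa_3)}$, acting on any consecutive positions.
\end{Th}
\begin{proof}
The relations are homogeneous in each field, so maps of kind (i) preserve them.

For kind (ii), the loops $x_i,y_i$ lie in a subsurface $\Sigma'\subset\Sigma$ of genus $n$ whose boundary loop is the word in (ii). The second base point lies outside $\Sigma'$, and $T$ can be represented away from the interior of $\Sigma'$. By (B), the substitution is induced by a homeomorphism of $\Sigma'$ fixing its boundary. Extended by the identity, this homeomorphism induces an automorphism of the braid group which fixes $T$ and acts on $x_i,y_i$ by the given substitution. So the new words satisfy \eqref{eq:E1}--\eqref{eq:E3} in the braid group, and by (A) they satisfy them in $\mathbb B$.

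Consider a twist $y\mapsto\tilde y=yf(x)$ at one site. It preserves \eqref{eq:E3}, because centralizers are subalgebras closed under taking inverses. Put $x'=TxT$. By \eqref{eq:E1}, the elements $x$ and $x'$ commute, and $xx'$ commutes with $T$. As in an affine Hecke algebra, $x+x'$ also commutes with $T$:
\[
T(x+x')-(x+x')T=Tx-xT+(1+\lambda T)xT-Tx(1+\lambda T)=0 .
\]
Relation \eqref{eq:E2} reads $x\,Ty=Ty\,x'$. Hence $f(x')$ is defined and $f(x)\,Ty=Ty\,f(x')$. The element $\Phi=f(x')f(x)$ is a ratio of symmetric polynomials in $x$ and $x'$, so it commutes with $T$. Therefore
\[
\tilde yT\tilde y=yTy\,\Phi
\]
commutes with $T$, and this is \eqref{eq:E1} for $\tilde y$. Finally,
\[
x\,T\tilde y=Ty\,x'f(x)=T\tilde y\,x',
\]
and this is \eqref{eq:E2} for the pair $(x,\tilde y)$.
\end{proof}

\subsection{The ultra-local reduction}
Let $T=q^{1/2}$ be a scalar, extending $K$ if necessary. Then \eqref{eq:E1}--\eqref{eq:E3} are exactly the Weyl relations \eqref{eq:Weyl}. Maps of kinds (i)--(iii) give automorphisms of the division ring of fractions of the Weyl algebra, so all admissible maps are defined there.

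\begin{Cor}\label{cor:Weyl}
The maps $\cF^{(\alpha,\beta)}$ and $\cS^{(\kappa_1,\kappa_2,\kappa_3)}$ preserve the relations \eqref{eq:Weyl}. Under these relations Theorems~\ref{th:F} and~\ref{th:S} give the ordinary equation \eqref{eq:Z}, and the maps become the quantum maps of \cite[Proposition~5.5]{DK} and \cite[(2.15)--(2.16)]{S99}, respectively.
\end{Cor}
\begin{proof}
By Theorem~\ref{th:Hecke}, all commutators $\mu$ equal $1$ in every row of \eqref{eq:table}. Hence $\sigma$ acts as the transposition.

In \eqref{eq:F} the element $\tilde x_2=x_3+x_1y_3$ now commutes with $x_1$, $x_2$, $y_2$ and $y_1x_3$. With $p=\alpha y_1x_3+\beta x_1y_2$ we get
\[
\tilde z_1=(x_1x_2,\;p)\,\tilde x_2^{-1},\qquad
\tilde z_2=(\tilde x_2,\;y_1y_3),\qquad
\tilde z_3=(y_1x_2x_3,\;y_2\tilde x_2)\,p^{-1},
\]
which is the map of \cite{DK}.

In \eqref{eq:Sexp} substitute
\[
x_i=w_i^{-1},\qquad y_i=-q^{1/2}u_iw_i^{-1},\qquad \kappa_i=-q^{1/2}k_i .
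\]
Then $u_iw_i=qw_iu_i$ and $c_i=k_iu_i$. Using also $\tilde x_3=\kappa_3\tilde y_3\tilde c_3^{-1}$, we find
\begin{align*}
\Lambda_1:=u_3\tilde u_2^{-1}&=u_1^{-1}u_3-q^{1/2}u_1^{-1}w_1+k_1w_1u_2^{-1},\\
\Lambda_2:=u_1^{-1}\tilde w_3^{-1}&=\frac{k_1}{k_2}u_2^{-1}w_3^{-1}+\frac{k_3}{k_2}u_1^{-1}w_2^{-1}-q^{-1/2}\frac{k_1k_3}{k_2}u_2^{-1}w_2^{-1},\\
\Lambda_3:=w_1\tilde w_2^{-1}&=w_1w_3^{-1}-q^{1/2}u_3w_3^{-1}+k_3w_2^{-1}u_3 .
\end{align*}
The right column of \eqref{eq:Sexp} gives $\tilde w_1=w_2\Lambda_3$, $\tilde u_3=u_2\Lambda_1$ and $\tilde u_1=\Lambda_2^{-1}w_3^{-1}$. These are the formulas of \cite{S99} with the parameters $k_i$.
\end{proof}

\subsection{Matrix fields}
Let $K=\mathbb C$. Let $T\in\operatorname{End}(\mathbb C^N\otimes\mathbb C^N)[[\hbar]]$ be the standard $R$-matrix of $GL_N$ in braid form. It satisfies the Hecke condition with $\lambda=e^\hbar-e^{-\hbar}$, and it reduces to the flip at $\hbar=0$.

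Let $\mathcal A_n$ be the $\hbar$-adically complete algebra generated by the entries of $N\times N$ matrices $x_i^{\pm1},y_i^{\pm1}$, $i=1,\dots,n$, subject to \eqref{eq:E1}--\eqref{eq:E3}. In these relations a matrix $g$ stands for $g\otimes1$. This is the algebra of quantum holonomies on $\Sigma$ from the combinatorial quantization of Chern--Simons theory \cite{AGS,BR}. It is a flat deformation of the algebra of regular functions on $GL_N^{2n}$ in the direction of the Fock--Rosly Poisson bracket \cite{FR}, see \cite[Section~7]{BBJ}. For this algebra, case (ii) of Theorem~\ref{th:Hecke} is the known action of the mapping class group \cite{AS}, up to normalization.

Commutators in $\mathcal A_n$ are divisible by $\hbar$. Hence the elements which are non-zero modulo $\hbar$ form an Ore set in each quotient $\mathcal A_n/\hbar^m\mathcal A_n$. Let $\mathcal Q_n$ be the inverse limit of the corresponding localizations. It is a flat deformation of the field of rational functions on $GL_N^{2n}$.

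\begin{Cor}\label{cor:N}
For every $N$, the formulas for $\cF^{(\alpha,\beta)}$ and $\cS^{(\kappa_1,\kappa_2,\kappa_3)}$ define automorphisms of $\mathcal Q_3$, and the formula for $\sigma$ defines an automorphism of $\mathcal Q_2$. With the parameters of Theorems~\ref{th:F} and~\ref{th:S}, both sides of \eqref{eq:bZ} define the same automorphism of $\mathcal Q_6$. At $\hbar=0$ these maps are birational Poisson maps for the Fock--Rosly bracket.
\end{Cor}
\begin{proof}
On complex $N\times N$ matrices every map of kind (i)--(iii) is birational. A square matrix over $\mathcal Q_n$ is invertible if it is invertible modulo $\hbar$. Hence every admissible map is defined on the generating matrices, with $\mathbb A=\operatorname{Mat}_N(\mathcal Q_n)$.

Apply Theorem~\ref{th:Hecke} with $\mathbb B=\operatorname{Mat}_{N^2}(\mathcal Q_n)$. The new matrices satisfy the defining relations, so we obtain a homomorphism $\mathcal A_n\to\mathcal Q_n$. Modulo $\hbar$ it is the pull-back by a birational map. It therefore sends the elements which are non-zero modulo $\hbar$ to invertible ones, and extends to $\mathcal Q_n$. The extension is bijective, because it is bijective modulo $\hbar$ and $\mathcal Q_n$ is flat and complete.

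Equation \eqref{eq:bZ} holds by Theorems~\ref{th:F} and~\ref{th:S} for the algebra $\operatorname{Mat}_N(\mathcal Q_6)$. The Poisson property follows by taking the first order in $\hbar$ of commutators.
\end{proof}

\begin{Rem}
The classical maps commute with simultaneous conjugation of all fields and preserve $\mu_1\mu_2\mu_3$. They thus induce birational Poisson maps of the moduli space of flat $GL_N$-connections on a genus three surface with one boundary component, and they fix the conjugacy class of the boundary holonomy.
\end{Rem}

\section{Conclusion}

Inserting the group commutator of the two fields of a site into the linear problem allowed us to fix the gauge of the Desargues and four-term problems without any commutativity assumption. The resulting birational maps satisfy the braided Zamolodchikov equation over every associative algebra. The same formulas give quantum and Poisson maps with matrix fields of any size, and the ultra-local solutions of \cite{DK,S99} are their rank one case.

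Two questions remain open. We do not know whether the three-parameter map of \cite{S99} also has a lift to free variables satisfying the unbraided equation \eqref{eq:Z}, as the constant Hirota map does by \cite{S23}. We have also not realized the automorphisms of Corollary~\ref{cor:N} by operators in representations of $\mathcal A_n$ for $N>1$. Such a realization would be the next step towards a non-Abelian version of the Zamolodchikov--Bazhanov--Baxter model.

\end{document}
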